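\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint,tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\Sp}{\mathbb S}
\newcommand{\V}{\mathcal V}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cost}{cost}

\title[The limits generated by near contacts]{Homogenization for the Stokes equations with freely suspended spheres: all the limits generated by near contacts}
\author{Claude}
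\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all the effective equations that a vanishing fraction of nearly touching particles can produce in a suspension of identical, freely moving, rigid spheres in a three-dimensional Stokes fluid. The other spheres form an arbitrary stationary, ergodic and uniformly separated ensemble. To the near contacts we associate a measure $\mu$ which records their positions and directions, weighted by the inverse gaps. We prove that the possible limits of the extra dissipation are exactly the lower semicontinuous quadratic forms, local or not, that lie between zero and the lubrication energy of $\mu$. If the inverse gaps are not controlled, every form occurs, even when the relative gaps tend to zero arbitrarily slowly. The spheres that we insert only form disjoint straight chains. The main step is to show that levers of vanishing weight turn a family of dashpots into any network that dissipates less.
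\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the flow of a viscous fluid which fills a bounded domain $D\subset\R^3$ and carries many rigid balls of radius $\eps$. If $X^\eps$ is the set of their centres and $H^\eps$ is their union, the velocity solves
\begin{equation}\label{stokes}
\begin{cases}
-\Delta u_\eps+\nabla p_\eps=f &\text{in } D\setminus \overline{H^\eps},\\
\nabla\cdot u_\eps=0 &\text{in } D,\\
E(u_\eps)=0 &\text{in } H^\eps,\\
u_\eps=0 &\text{on }\partial D,
\end{cases}
\end{equation}
where $E(u)$ is the symmetric gradient. The balls are free: their rigid motions are determined by the balance of forces and torques. Suppose first that the centres are a rescaled sample of a stationary ergodic process whose balls keep a fixed distance from one another. Then $u_\eps$ converges to a Stokes flow with an effective viscosity $\A$ \cite{DG1}. We ask what happens when $o(\eps^{-3})$ of the balls are placed differently and are allowed to cluster.

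To state the answer, we denote the gap between two close balls by $\eps h_{ij}$, the midpoint of their centres by $x_{ij}$ and the direction of their axis by $e_{ij}$. We introduce the \emph{lubrication measure}
\begin{equation}\label{mu.intro}
\mu^\eps:=6\pi\eps^3\sum_{\text{close pairs}}\frac1{h_{ij}}\,\delta_{(x_{ij},e_{ij})}.
\end{equation}
Along a subsequence, $u_\eps$ converges for every $f$ to the divergence-free minimizer of
\begin{equation}\label{limit.intro}
2\int_D E(u):\A E(u)+Q(u)-2\int_D f\cdot u,
\end{equation}
where $Q$ is a lower semicontinuous quadratic form. Our main theorem says that the forms $Q$ which are compatible with $\mu^\eps\to\mu$ are \emph{exactly} those that satisfy
\begin{equation}\label{interval}
0\le Q(v)\le Q_\mu(v):=\int\big(e\cdot E(v)(x)e\big)^2\,d\mu(x,e)
\end{equation}
for all divergence-free test fields $v$. Among them are anisotropic viscosities, fractional dissipations and Brinkman friction terms. When $\mu^\eps$ is unbounded there is no restriction on $Q\ge0$ at all. In both cases $\eps^{-1}|\log\eps|^2$ exceptional balls suffice.

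\smallskip

In physical terms, $Q_\mu(v)$ is the power spent in squeezing the fluid out of the gaps when every ball follows the macroscopic field $v$. This is the estimate of Frankel and Acrivos \cite{FA} for the viscosity of a concentrated suspension. The theorem shows that, for sparse contacts, their estimate is an upper bound with the sharp constant, and that nothing else can be deduced from the measure $\mu$.

\smallskip

The question is suggested by the work of Giunti and H\"ofer \cite{GH} on \emph{fixed} random holes of critical size. They split the holes into a well-separated majority and a clustered minority of vanishing proportion. They prove that the minority leaves no trace in the Brinkman limit, although an incompressible fluid has to pass through narrow openings. For free particles these openings do leave a trace, and \eqref{interval} describes it completely.

The main difficulty is to reach a given form $Q$ without exceeding the measure $\mu$. Near contacts act as dashpots, and a nonlocal form requires a mechanism that couples distant dashpots. This mechanism is itself made of near contacts. Yet \eqref{interval} leaves no room for it, since $Q$ may agree with $Q_\mu$ on a large subspace. We overcome this with levers, which let the mechanism work at high speed and small force. Its contribution to \eqref{mu.intro} then vanishes. So does its friction with the fluid, because lines have zero capacity. Subsection \ref{s.ideas} explains this in more detail.

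\bigskip

The study of the effective viscosity goes back to Einstein \cite{Ei}. Rigorous results rely on some control of the close pairs. Duerinckx and Gloria \cite{DG1} prove homogenization under uniform separation. Duerinckx \cite{Du} replaces it with a bound on the moment of order $3/2$ of the inverse gaps, and shows that the first moment suffices to define $\A$. In \cite{DG2} the gaps are free but the size of the clusters is controlled. For infinitely conducting inclusions, G\'erard-Varet and Girodroux-Lavigne \cite{GG} give a criterion in terms of the network of gaps, and for Einstein's formula weak separation hypotheses are treated in \cite{GVHo}. All these results are sufficient conditions for a local limit. Network approximations of densely packed suspensions are studied in \cite{BBP}.

\smallskip

It is known that thin stiff fibres produce nonlocal and second-gradient terms \cite{MK,BB,PS}. The work closest to ours is the theorem of Camar-Eddine and Seppecher \cite{CS}. It states that every nonnegative, lower semicontinuous quadratic form which vanishes on rigid motions is a limit of three-dimensional isotropic elastic energies, whose moduli may be arbitrarily large and arbitrarily small. Their proof passes through the synthesis of spring networks, which was developed further in \cite{MS,GMO}. We borrow this idea, and Lemma \ref{l.synthesis} is a version of their synthesis result. The local effective tensors of an elastic solid mixed with a given volume of rigid material of arbitrary shape are studied in \cite{MHB}, and a complete description is given in the recent preprint \cite[Problem 8]{Bo}.

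\smallskip

Two features of the present result are new. First, the amount of stiff material is prescribed, with its distribution in space and direction, and we find the exact set of limits under this constraint. We are not aware of such a statement even for composites with freely chosen coefficients (see Lemma \ref{l.approx}). Second, the only ingredients are a Newtonian fluid and identical disjoint spheres. Like the works on suspensions quoted above, the theorem concerns the flow for given positions of the particles. We make no claim that the configurations which we construct are created or preserved by the motion of the particles.

\bigskip

The plan is the following. Section \ref{s.setting} contains the main theorem and reduces it to three lemmas. In Section \ref{s.truss} we construct the levers and linkages, and in Section \ref{s.approx} we immerse them in the fluid. Section \ref{s.bounds} proves the two inequalities in \eqref{interval}. Section \ref{s.chains} treats chains of spheres. Appendix \ref{a.standard} collects estimates for divergence-free fields, and Appendix \ref{a.background} recalls what we need on separated suspensions.

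\section{Setting and main result}\label{s.setting}

Let $D\subset\R^3$ be a bounded Lipschitz domain which is strictly star-shaped: $\lambda\overline D\subset D$ for $0\le\lambda<1$. Let $\Phi\subset\R^3$ be a stationary ergodic point process such that, for some deterministic $\delta\in(0,1)$,
\[
|z-z'|\ge2+\delta\qquad\text{for all distinct } z,z'\in\Phi .
\]
We set $\Phi^\eps:=\{\eps z: z\in\Phi,\ B_{(1+\delta)\eps}(\eps z)\subset D\}$. The effective viscosity of the unit balls centred in $\Phi$ is denoted by $\A$, see Appendix \ref{a.background}. The process may be empty, in which case $\A$ is the identity.

A \emph{perturbation} of $\Phi$ is a family of finite sets $X^\eps=\{x_i\}$ such that the closed balls $\overline{B_\eps(x_i)}$ are disjoint and contained in $D$, and
\begin{equation}\label{perturbation}
\eps^3\,\#\big(X^\eps\,\triangle\,\Phi^\eps\big)\to0\qquad\text{as }\eps\downarrow0.
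\end{equation}
For $\Phi=\emptyset$ these are all the suspensions of identical balls with vanishing volume fraction. We put
\[
h_{ij}:=\frac{|x_i-x_j|}\eps-2,\qquad x_{ij}:=\frac{x_i+x_j}2,\qquad e_{ij}:=\frac{x_i-x_j}{|x_i-x_j|}.
\]
The unordered pair $\{i,j\}$ is \emph{close} if $h_{ij}<c:=\delta/100$, and $\mu^\eps$ is defined by \eqref{mu.intro}. A close pair contains a point outside $\Phi^\eps$. By \eqref{perturbation}, a smaller threshold $c$ would therefore give the same limits of $\mu^\eps$.

\subsection{Notation}
We write $\Sp$ for the unit sphere with antipodal points identified, and $\M$ for the finite nonnegative measures on $\overline D\times\Sp$. We fix a metric for weak convergence in $\M$, and denote the total mass by $|\mu|$. We set $E_e(u):=e\cdot E(u)e$, so that $Q_\mu(v)=\int E_e(v)^2d\mu$ for $v\in C^1$. If the spatial marginal of $\mu$ has a bounded density, this also makes sense for $v\in H^1$. By $\varphi_t$ we denote a standard even mollifier supported in $B_t$, and by $\langle\cdot\rangle$ the expectation.

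Let $V$ be the space of divergence-free fields in $H^1_0(D;\R^3)$, extended by zero outside $D$, with
\[
(u,v):=\int\nabla u:\nabla v,\qquad \|u\|^2:=(u,u)=2\int|E(u)|^2 .
\]
The subspace $\V:=V\cap C_c^\infty(D;\R^3)$ is dense. A \emph{form} is a lower semicontinuous map $Q:V\to[0,\infty]$ which is finite exactly on a linear subspace, not necessarily dense, and is quadratic there. We set
\[
F_\A(u):=2\int_DE(u):\A E(u),\qquad
F^\eps(u):=\begin{cases}\|u\|^2&\text{if }u\in V(X^\eps),\\ \infty&\text{otherwise,}\end{cases}
\]
where $V(X):=\{u\in V: E(u)=0\text{ in }B_\eps(x)\text{ for all }x\in X\}$.

For a form $F\ge\|\cdot\|^2$ and $f\in V'$, let $u_F[f]$ be the minimizer of $F(u)-2f(u)$. The solution of \eqref{stokes} is $u_{F^\eps}[f]$. We write $F_k\to F$ if $u_{F_k}[f]\wto u_F[f]$ in $V$ for every $f$. We use the following standard facts about the forms $F\ge\|\cdot\|^2$, see \cite[Chapters 5, 8, 11 and 13]{DM}.
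\begin{itemize}
\item[(F1)] With this convergence they constitute a compact metrizable space.
\item[(F2)] $F_k\to F$ if and only if $\liminf F_k(u_k)\ge F(u)$ whenever $u_k\wto u$, and for every $u$ there are $u_k\wto u$ with $F_k(u_k)\to F(u)$.
\item[(F3)] If $F_k$ increases pointwise to $F$, then $F_k\to F$.
\end{itemize}
Since limits are lower semicontinuous, (F1) and (F2) imply:
\begin{itemize}
\item[(F4)] Let $F$ be continuous and let the liminf inequality in (F2) hold. If every limit point of $(F_k)$ is at most $F$ on a dense subset of $V$, then $F_k\to F$.
\end{itemize}
We say that a perturbation \emph{generates} the form $Q$ if $F^\eps\to F_\A+Q$.

\subsection{Main result}
In order to count the exceptional balls and their gaps, we consider $N_\eps\in\mathbb N$ and $0<h_\eps\to0$ such that
\begin{equation}\label{regime}
\eps^3N_\eps\to0,\qquad \frac{\eps N_\eps}{|\log\eps|}\to\infty,\qquad \frac{6\pi\eps^3N_\eps}{h_\eps}\to\tau\in[0,\infty].
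\end{equation}
A perturbation is \emph{of type} $(N_\eps,h_\eps)$ if the following holds for small $\eps$. The set $X^\eps$ is obtained from $\Phi^\eps$ by inserting at most $N_\eps$ points and deleting the old points within distance $3\eps$ of them, and $h_{ij}\ge h_\eps$ for all $i\ne j$.

\begin{thm}\label{t.main}
For almost every realization of $\Phi$ the following holds.
\begin{itemize}
\item[(a)] Every perturbation generates some form $Q$ along a subsequence. If $\mu^\eps\to\mu$ in $\M$ along this subsequence, then
\begin{equation}\label{dominated}
Q(v)\le Q_\mu(v)\qquad\text{for all }v\in\V .
\end{equation}
\item[(b)] Conversely, let $\mu\in\M$ and let $Q$ be any form satisfying \eqref{dominated}. Then there is a perturbation with $\mu^\eps\to\mu$ which generates $Q$. It can be chosen of any type $(N_\eps,h_\eps)$ for which \eqref{regime} holds with $\tau>0$ and $\tau\ge|\mu|$.
\end{itemize}
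\end{thm}

The least total mass of the inverse gaps that is needed to generate $Q$ is thus exactly
\[
\cost(Q):=\inf\{|\mu|:\mu\in\M\text{ satisfies \eqref{dominated}}\}\in[0,\infty].
\]
By compactness, the infimum is attained when it is finite. If only the number of the balls and their minimal gap are known, we obtain three regimes.

\begin{cor}\label{c.regimes}
Almost surely, the following holds for every type satisfying \eqref{regime}. A form $Q$ is generated by a perturbation of this type if $\cost(Q)\le\tau$, and only if $\cost(Q)\le12\tau$. In particular, only $Q=0$ occurs if $\tau=0$, and every form occurs if $\tau=\infty$.
\end{cor}

\begin{rem}[Examples]\label{r.examples}
Let $\mu=15a\,dx\otimes de$, where $de$ is the uniform probability on $\Sp$. Since $\int(e\cdot Ee)^2de=\frac2{15}|E|^2$ for symmetric trace-free $E$, we have $Q_\mu=a\|\cdot\|^2$. The limits for this homogeneous and isotropic distribution of contacts are all the forms $Q\le a\|\cdot\|^2$. They include the Brinkman term $\beta\int|u|^2$ and the fractional terms $\beta\int|(-\Delta)^{s/2}u|^2$, $0<s<1$, for small $\beta$. For $\tau=\infty$ one also obtains the hyperviscosity $\int_D|\Delta u|^2$, and the restriction of the flow to any closed subspace of $V$.
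\end{rem}

\begin{rem}[Minimal distance conditions]
For any $h_\eps\to0$, the choice $N_\eps\sim\eps^{-3}\max\{h_\eps,\eps\}^{1/2}$ gives $\tau=\infty$. Hence a lower bound of order $o(\eps)$ on the distances between the balls does not restrict $Q$ in any way.
\end{rem}

\subsection{Main ideas in proving Theorem \ref{t.main}}\label{s.ideas}
Part (a) follows from the construction of test functions. We make a smooth field constant on each clustered ball by cutting off vector potentials, as in \cite{GVHi,Du}. We choose the gauge at each contact so that the resulting field in the gap is the parabolic profile of lubrication theory. This yields the constant $6\pi$ for arbitrary clusters.

Part (b) is proved on three levels.
\begin{itemize}
\item \emph{Chains.} A straight chain of nearly touching balls is a fibre which resists stretching. Under the second condition in \eqref{regime}, the total capacity of the chains is so large that they follow the fluid. Disjoint families of parallel chains then generate the local form $Q_\mu$, for piecewise constant $\mu$. We never have to join two chains: the fluid transmits the forces between them.
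\item \emph{Trusses.} We next concentrate $\mu$ near finitely many segments. These now have vanishing capacity, so they move independently of the fluid, like the bars of a truss. Selected nodes are tied to the fluid by small stars of bars.
\item \emph{Levers.} We approximate a given $\mu$ by short bars, cut each of them in the middle and insert a thin rhombus. The rhombus multiplies the speed at which the cut opens by a large factor $G$. We feed these outputs into a truss with a suitable response. The speeds in this truss are of order $G$, so its weight only needs to be of order $G^{-2}$.
\end{itemize}

\subsection{Three lemmas and proof of Theorem \ref{t.main}}
From now on we fix a realization of $\Phi$ in the event of full probability described at the end of Appendix \ref{a.background}.

\begin{lem}\label{l.bounds}
Let $X^\eps$ be a perturbation, and let $\eps\to0$ along any sequence.
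\begin{itemize}
\item[(i)] If $u_\eps\in V(X^\eps)$, $u_\eps\wto u$ in $V$ and $|Z^\eps|\to0$, then $\liminf\int_{D\setminus Z^\eps}|\nabla u_\eps|^2\ge F_\A(u)$.
\item[(ii)] Let $\mu^\eps\to\mu$, $v\in\V$ and $\theta>0$. Then there are $v_\eps\in V(X^\eps)$ with $v_\eps\wto v$ and
\[
\limsup\|v_\eps\|^2\le F_\A(v)+Q_\mu(v)+\theta.
\]
\end{itemize}
\end{lem}

We call $\mu\in\M$ \emph{simple} if it is a finite sum, with repetitions allowed, of the form
\begin{equation}\label{simple}
\mu=m\sum_k|p_k|\,\mathbf 1_{D_k}dx\otimes\delta_{e_k},\qquad e_k=\frac{p_k}{|p_k|}.
\end{equation}
Here $m>0$, the $D_k\Subset D$ are open cubes, and each $p_k\in\Z^3$ has coprime coordinates.

\begin{lem}\label{l.chains}
Assume \eqref{regime}, and let $\mu$ be simple with $|\mu|<\tau$. Then there is a perturbation of type $(N_\eps,h_\eps)$ with $\mu^\eps\to\mu$ which generates $Q_\mu$.
\end{lem}

\begin{lem}\label{l.approx}
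Let $\mu\in\M$, and let $B:V\to\R^d$ be linear and continuous with $|Bv|^2\le Q_\mu(v)$ for all $v\in\V$. Then there are simple measures $\mu_k\to\mu$ such that $F_\A+Q_{\mu_k}\to F_\A+|B\cdot|^2$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{t.main}]
(a) By (F1), $F^\eps\to F$ along a subsequence. Lemma \ref{l.bounds}(i) and (F2) give $F\ge F_\A$. Since $F_\A$ is continuous, $Q:=F-F_\A$ is a form. Lemma \ref{l.bounds}(ii) and (F2) give \eqref{dominated}.

(b) Fix a type as in the statement; $N_\eps\sim\eps^{-2}$ and $h_\eps=\eps^2$ is always a possible choice. Call a pair $(Q,\mu)$ \emph{attained} if some perturbation of this type generates $Q$ and has $\mu^\eps\to\mu$. Both convergences are metrizable. By a diagonal argument, the set of attained pairs is therefore closed under $F_\A+Q_k\to F_\A+Q$, $\mu_k\to\mu$.

Let first $|\mu|<\tau$, and let $Q$ satisfy \eqref{dominated}. If $Q=|B\cdot|^2$ is continuous and of finite rank, then $(Q,\mu)$ is attained by Lemmas \ref{l.chains} and \ref{l.approx}. A continuous form can be written as $Q(u)=\|Su\|^2$ with $S$ a bounded operator. It is the increasing limit of the forms $\sum_{l\le k}(Su,b_l)^2$, where $(b_l)$ is an orthonormal basis of $V$. A general form is the increasing limit of the continuous forms
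\begin{equation}\label{yosida}
Q^{(k)}(u):=\min_{w\in V}\big(Q(w)+k\|u-w\|^2\big).
\end{equation}
All these approximations lie below $Q$ and thus satisfy \eqref{dominated}. By (F3), applied twice, $(Q,\mu)$ is attained. If $|\mu|=\tau$, we apply this to $(\lambda Q,\lambda\mu)$ and let $\lambda\uparrow1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c.regimes}]
A ball touches at most twelve non-overlapping balls of the same size \cite{SW}. By compactness there is $c'\in(0,c)$ such that for each $i$ at most twelve indices $j$ have $h_{ij}<c'$. The other close pairs contribute $O(\eps^3N_\eps)$ to $|\mu^\eps|$. Hence $\limsup|\mu^\eps|\le12\tau$, and the necessary condition follows from Theorem \ref{t.main}(a).

For $0<\tau<\infty$ the sufficient condition is Theorem \ref{t.main}(b). If $\cost(Q)=0$, then $Q=0$, which is generated by $\Phi^\eps$. Let $\tau=\infty$. The forms \eqref{yosida} have finite cost by Remark \ref{r.examples}, so they are generated. By (F3) and a diagonal argument, so is $Q$.
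\end{proof}

\section{Geometric constructions with trusses}\label{s.truss}

This section is finite-dimensional and contains the main idea behind Lemma \ref{l.approx}. A \emph{truss} $T$ has finitely many nodes $i$, with positions $x_i\in D$. Some nodes are \emph{terminals} and the others are \emph{internal}. A \emph{bar} is a pair $\{i,j\}$ with $x_i\ne x_j$ and $[x_i,x_j]\subset D$, together with a weight $m_{ij}\in(0,\infty)$. For velocities $U_i\in\R^3$, the strain rate of a bar and the energy of the truss are
\[
\gamma_{ij}(U):=\frac{(U_i-U_j)\cdot e_{ij}}{|x_i-x_j|},\qquad\sum_{\text{bars}}m_{ij}\gamma_{ij}(U)^2 .
\]
The \emph{response} $q_T$ is the quadratic form in the terminal velocities obtained by minimizing the energy over the internal ones. For a continuous field $w$, we write $q_T(w)$ for the response to the values of $w$ at the terminals.

To a bar we associate the measure in $\M$ which has mass $m_{ij}$, is uniform on $[x_i,x_j]$ and has direction $e_{ij}$. Let $\mu_T$ be the sum of these measures. The mean of $E_{e_{ij}}(w)$ over a bar is $\gamma_{ij}(w)$. Hence, by Jensen's inequality,
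\begin{equation}\label{jensen}
Q_{\mu_T}(w)\ge q_T(w)\qquad\text{for all }w\in C^1(\R^3;\R^3).
\end{equation}
We allow different nodes to have the same position, and bars to overlap. The truss is \emph{embedded} if the nodes have distinct positions, no bar contains a node other than its ends, and two bars meet at most in a common end.

The energy of a bar is its \emph{stiffness} $m_{ij}/|x_i-x_j|^2$ times the square of its \emph{elongation} $(U_i-U_j)\cdot e_{ij}$. As an auxiliary device we admit \emph{rigid} bars, which have infinite stiffness and impose zero elongation. We note the following.
\begin{equation}\label{stiffness}
\parbox{0.85\textwidth}{If the directions of the bars are fixed and their stiffnesses converge in $(0,\infty]$, then the responses converge pointwise.}
\end{equation}
Indeed, for fixed terminal velocities the vectors of elongations form a fixed affine space of finite dimension, on which the energies are uniformly coercive.

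The first lemma is essentially known \cite{CS,MS,GMO}. Since we allow overlaps, it has a short proof.

\begin{lem}\label{l.synthesis}
Let finitely many terminals be given, and let $q\ge0$ be a quadratic form in their velocities which vanishes on rigid motions. Then $q$ is the response of a truss in which some bars are rigid.
\end{lem}

The second lemma shows that the response can be lowered at will with no additional weight.

\begin{lem}\label{l.levers}
Let $T_0$ consist of $J$ bars $[a_j,b_j]$ with weights $m_j$, whose $2J$ ends are distinct points and are all terminals. Let $\gamma(U)\in\R^J$ be the vector of their strain rates. Let $q$ be a quadratic form on $\R^J$ with
\[
0\le q(\gamma)\le q_0(\gamma):=\sum_jm_j\gamma_j^2 .
\]
Then there are embedded trusses $T_k$, with the same terminals and without rigid bars, such that $q_{T_k}(U)\to q(\gamma(U))$ for all $U$, and $\mu_{T_k}\to\mu_{T_0}$.
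\end{lem}

\subsection{Proof of Lemma \ref{l.synthesis} and Lemma \ref{l.levers}}

\begin{proof}[Proof of Lemma \ref{l.synthesis}]
The responses of trusses which share only their terminals add up. We may thus assume that $q=\ell^2$, where $\ell(U)=\sum a_i\cdot U_i$ is nonzero and vanishes on rigid motions. All the bars below, except the last one, are rigid.

\textbf{Step 1. A frame.} We join four affinely independent nodes pairwise. They move with a rigid motion $\xi$, which is arbitrary. A further node at a point $y$, joined to these four, has velocity $\xi(y)$. We call it a frame node. We shall need finitely many frame nodes. As $D$ is star-shaped, all their bars lie in $D$ if at the end we place the first four nodes at generic points close to the origin.

Let $W_i:=U_i-\xi(x_i)$. The elongations are the same for $W$ and for $U$, and $\ell(U)=\sum a_i\cdot W_i$. For $a\ne0$ and small $t>0$ we can impose each of the following constraints:
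\begin{itemize}
\item $a\cdot W_i=0$, by joining $i$ to a frame node at $x_i+ta$;
\item $a\cdot W_i=a\cdot W_j$ when $x_i=x_j$, by joining $i$ and $j$ to a new node at $x_i+ta$.
\end{itemize}

\textbf{Step 2. Operations on signals.} We call a quantity $a\cdot W_i$ with $a\ne0$ a signal at $x_i$. Each of the next three operations adds a node $j$, with constraints that can be satisfied for all velocities of the earlier nodes.
\begin{itemize}
\item \emph{Turning.} Let $b$ be linearly independent of $a$. We put $x_j=x_i$ and impose $a\cdot W_j=a\cdot W_i$ and $(a-b)\cdot W_j=0$. Then $b\cdot W_j=a\cdot W_i$. In two turns we reach any $b\ne0$.
\item \emph{Moving to the origin.} If $x_i\ne0$, we first turn the signal so that $a=x_i$. We then put $x_j=0$ and join $i$ to $j$. This gives $a\cdot W_j=a\cdot W_i$.
\item \emph{Adding.} Let $a\cdot W_i$ and $b\cdot W_{i'}$ be signals at the origin, turned so that $a$ and $b$ are linearly independent. We put $x_j=0$ and impose $a\cdot W_j=a\cdot W_i$ and $b\cdot W_j=b\cdot W_{i'}$. Then $(a+b)\cdot W_j$ is the sum of the two signals.
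\end{itemize}
In this way we obtain a signal $a\cdot W_j=\ell(U)$ at the origin, without restricting the terminal velocities. A bar of suitable finite weight from $j$ to a frame node at $ta$ has energy $\ell(U)^2$.
\end{proof}

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.9]
\draw[line width=0.7mm] (-6,0)--(-2,0) (2,0)--(6,0);
\draw[line width=0.3mm] (-2,0)--(0,0.4)--(2,0)--(0,-0.4)--cycle;
\draw (0,0.4)--(0,1.5) (0,-0.4)--(0,-1.5);
\foreach \x/\y in {-6/0,-2/0,2/0,6/0,0/0.4,0/-0.4,0/1.5,0/-1.5} \fill (\x,\y) circle (0.07);
\node[above] at (-6,0) {$a$}; \node[above] at (6,0) {$b$};
\node[above] at (-2,0) {$p_-$}; \node[above] at (2,0) {$p_+$};
\node[above right] at (0,0.35) {$n_+$}; \node[below right] at (0,-0.35) {$n_-$};
\node[right] at (0,1.5) {$o_+$}; \node[right] at (0,-1.5) {$o_-$};
\end{tikzpicture}
\caption{The lever inserted in the bar $[a,b]$. If $p_-$ and $p_+$ separate at speed $\alpha$, then $n_-$ and $n_+$ approach each other at speed $G\alpha$. The nodes $o_\pm$ of all the levers are coupled by a light truss.}\label{f.lever}
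\end{figure}

\begin{proof}[Proof of Lemma \ref{l.levers}]
By approximation we may assume that $q$ and $q_0-q$ are positive definite. Identifying forms with matrices, we set $R:=(q^{-1}-q_0^{-1})^{-1}>0$. Then
\begin{equation}\label{series}
q(\gamma)=\min_{s\in\R^J}\big(q_0(\gamma-s)+R(s)\big).
\end{equation}

\textbf{Step 1. The lever.} We consider one bar $[a,b]$ and omit its index. Let it have weight $m$, length $L$, midpoint $y$ and direction $e=(b-a)/L$. We fix a unit vector $e'\perp e$ and $t>0$ with $\overline{B_t(y)}\subset D$. For $G\ge1$ and small $\eta>0$ we introduce the nodes (see Figure \ref{f.lever})
\[
p_\pm:=y\pm G\eta e,\qquad n_\pm:=y\pm\eta e',\qquad o_\pm:=y\pm te'.
\]
We replace $[a,b]$ with the following bars:
\begin{itemize}
\item $[a,p_-]$ and $[p_+,b]$, each of weight $m/2$;
\item the four sides of the rhombus $p_-n_+p_+n_-$, each of weight $\eta$;
\item $[n_+,o_+]$ and $[n_-,o_-]$, each of weight $1/G$.
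\end{itemize}
Their directions do not depend on $\eta$. As $\eta\to0$, their stiffnesses tend to $2m/L^2$, $\infty$ and $1/(Gt^2)$, respectively.

Let $\alpha:=(U_{p_+}-U_{p_-})\cdot e$ and $\beta:=(U_{n_+}-U_{n_-})\cdot e'$. If the sides of the rhombus are rigid, then
\[
0=\sum_{\sigma,\sigma'=\pm}(U_{p_\sigma}-U_{n_{\sigma'}})\cdot(\sigma Ge-\sigma'e')=2(G\alpha+\beta).
\]
Conversely, if $\beta=-G\alpha$, the velocities $U_{p_\pm}=U_0\pm\frac\alpha2e$ and $U_{n_\pm}=U_0\pm\frac\beta2e'$ do not elongate any side, whatever $U_0\in\R^3$ is. The other bars see the rhombus only through $U_{p_\pm}\cdot e$ and $U_{n_\pm}\cdot e'$, and $\beta=-G\alpha$ is thus the only relation between these four numbers.

We set $s:=\alpha/L$ and $\kappa:=-(U_{o_+}-U_{o_-})\cdot e'/L$. Two equal bars in series have half the stiffness of one. By \eqref{stiffness}, as $\eta\to0$ the response of the lever at the nodes $a,b,o_\pm$ therefore converges to
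\begin{equation}\label{lever}
\min_{s\in\R}\Big(m(\gamma-s)^2+\frac{GL^2}{2t^2}\Big(s-\frac\kappa G\Big)^2\Big).
\end{equation}

\textbf{Step 2. Coupling the levers.} The positions of the $2J$ nodes $o_{\pm,j}$ depend neither on $G$ nor on $\eta$. The vector $\kappa=(\kappa_j)\in\R^J$ is a surjective linear function of their velocities, and it vanishes on rigid motions. By Lemma \ref{l.synthesis}, $R(\kappa)$ is the response of a truss at these nodes. We replace its rigid bars with bars of large finite weight and call the result $T'$. The response of $T'$ lies below $R(\kappa)$, so it is a form $R'(\kappa)$ in $\kappa$ alone. By \eqref{stiffness}, $R'$ is as close to $R$ as we wish.

We attach $T'$ to the levers after multiplying all its weights by $G^{-2}$. Its response becomes $R'(\kappa/G)$. We keep only the $a_j$ and $b_j$ as terminals. We now let first $\eta\to0$ and then $G\to\infty$. By \eqref{lever}, the response of the whole truss converges to
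\[
\min_{s\in\R^J}\big(q_0(\gamma-s)+R'(s)\big).
\]
The bars other than $[a_j,p_{-,j}]$ and $[p_{+,j},b_j]$ have total weight
\[
4J\eta+2JG^{-1}+G^{-2}|\mu_{T'}|\to0 .
\]
Hence the measure of the truss converges to $\mu_{T_0}$. Letting $R'\to R$ and using \eqref{series}, we obtain trusses with all the required properties, except that they need not be embedded.

\textbf{Step 3. Embedding.} Take one of these trusses. We add four generic internal nodes near the origin, and join them to each other and to all the other nodes by bars of weight $\theta$. As $\theta\downarrow0$, the response and the measure converge to the previous ones.

For fixed $\theta>0$, the velocities of zero energy are exactly the rigid motions. This remains true if we move the internal nodes slightly. The kernel of the energy, restricted to vanishing terminal velocities, is then the space of rigid motions that vanish at the terminals. Its dimension is constant. The response is a Schur complement, and it therefore depends continuously on the positions of the internal nodes.

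No bar joins two terminals, and the terminals are distinct. For generic positions of the internal nodes, two bars without a common end are thus not coplanar, and no node is collinear with a bar of which it is not an end. Such a truss is embedded.
\end{proof}

\section{Proof of Lemma \ref{l.approx}}\label{s.approx}

We first show that the internal nodes of an embedded truss feel no friction from the fluid.

\begin{lem}\label{l.free}
Let $T$ be an embedded truss, $v\in\V$ and $\theta>0$. There are a neighbourhood $O$ of the terminals and $w_l\in\V$ such that $w_l\to v$ in $V$, $w_l=v$ in $O$, and $Q_{\mu_T}(w_l)\le q_T(v)+\theta$ for all $l$.
\end{lem}

\begin{proof}
Let $U$ minimize the energy among the velocities which agree with $v$ at the terminals, and let $D'$ be $D$ without the terminals. For each internal node we add to $v$ the curl of $\frac12\chi(y)(U_i-v(x_i))\times(y-x_i)$, where $\chi$ is a cut-off function in a small ball around $x_i$. The resulting field $\tilde w$ equals $U_i$ at every node.

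Consider a bar with end $x_i$ and direction $e$. On this bar, the difference between the affine interpolation of $U\cdot e$ and $\tilde w\cdot e$ vanishes at both ends. It is thus close in $H^1$ to a smooth function $g$ of the arclength with compact support in the open bar. We add to $\tilde w$ the curl of
\[
\tfrac12\,g\big((y-x_i)\cdot e\big)\,\chi(y)\,e\times(y-x_i).
\]
Here $\chi\in C_c^\infty(D')$ equals $1$ near the support of $g$ on the bar and vanishes near the other bars. On the bar this curl equals $ge$. Treating all the bars, we find $\Psi\in C_c^\infty(D';\R^3)$ such that $w:=v+\curl\Psi$ satisfies $Q_{\mu_T}(w)\le q_T(v)+\theta$.

We write $\Psi$ as a finite sum of fields $\Psi_a$ supported in balls $B_a\Subset D'$. Let $\Sigma$ be the union of the lines which contain the bars. By Lemma \ref{l.lines} there are divergence-free $y_{a,l}\in C_c^\infty(B_a\setminus\Sigma;\R^3)$ with $y_{a,l}\to\curl\Psi_a$ in $H^1$. The fields $w_l:=w-\sum_ay_{a,l}$ converge to $v$. They equal $w$ near the bars and $v$ outside the balls $B_a$.
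\end{proof}

\begin{proof}[Proof of Lemma \ref{l.approx}]
We may assume that $\mu\neq0$. We fix $k$, put $\theta:=1/k$ and construct $\mu_k$. For $\varrho>0$ we use the local average
\[
\Lambda u(x):=5\fint_{B_1}\big(u(x+\varrho z)\cdot z\big)z\,dz .
\]
As $\fint_{B_1}z\otimes z\,dz=\frac15\mathrm I$, it reproduces constants, and $\|\Lambda u-u\|_{L^2}\le5\varrho\|u\|$ for $u\in V$.

\textbf{Step 1. Discretization.} We claim that there are $L>0$, $0<\varrho<\theta L$, a truss $T_0$ as in Lemma \ref{l.levers} and a linear map $M:\R^J\to\R^d$ with the following properties. All the bars have length $L$, the closed balls of radius $\varrho$ around the terminals lie in $D$, $\sum_jm_j=|\mu|$, and
\begin{equation}\label{discrete}
\dist(\mu_{T_0},\mu)\le\theta,\qquad|M\gamma|^2\le\sum_jm_j\gamma_j^2,\qquad|Bu-M\gamma(\Lambda u)|\le\theta\|u\|\quad\text{for }u\in V.
\end{equation}

By hypothesis, $E_e(v)\mapsto Bv$ is a contraction from a subspace of $L^2(\mu)$ to $\R^d$. We extend it to a contraction $g\mapsto\int\sigma g\,d\mu$ on $L^2(\mu)$, with $\sigma\in L^2(\mu;\R^d)$. For $0<\lambda<1$ and $t<\dist(\lambda\overline D,\partial D)$ let
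\[
Su:=\big(\lambda u(\cdot/\lambda)\big)*\varphi_t\in\V,\qquad u\in V .
\]
Each component of $B$ has the form $\int\nabla b:\nabla u$, and dilations and mollifications of $\nabla b$ converge in $L^2$. Hence $BS\to B$ in operator norm as $\lambda\uparrow1$. We fix $\lambda$ close to $1$ and $t$ small.

The map which sends $(x,e)$ to the functional $u\mapsto E_e(Su)(x)$ is continuous with values in $V'$. We partition $\overline D\times\Sp$ into finitely many small Borel sets and discard the null ones. Let $(x_l,e_l)$ be a point of the $l$-th set, $\omega_l$ its mass, and $\sigma_l$ the mean of $\sigma$ on it. Then $B$ is close in operator norm to
\begin{equation}\label{atoms}
u\mapsto\sum_l\omega_l\sigma_l\int_Dg_l\,E_{e_l}(u),\qquad g_l(z):=\lambda^3\varphi_t(x_l-\lambda z).
\end{equation}
Each $g_l$ is a probability density on $\R^3$ supported near $x_l$. The contraction property, applied to step functions, gives
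\begin{equation}\label{contraction}
\Big|\sum_l\omega_l\sigma_l\xi_l\Big|^2\le\sum_l\omega_l\xi_l^2\qquad\text{for all }\xi_l\in\R .
\end{equation}
We multiply the $g_l$ by a cut-off function, so that $g_l\in C_c^\infty(D)$ and $\int g_l\le1$. This changes \eqref{atoms} by an arbitrarily small amount in operator norm.

As $L,\varrho\to0$ we have, uniformly for $\|u\|\le1$,
\[
\int g_l(z)\,e_l\cdot\frac{\Lambda u(z+Le_l)-\Lambda u(z)}L\,dz=\int\frac{g_l(z-Le_l)-g_l(z)}L\,e_l\cdot\Lambda u(z)\,dz\to\int g_lE_{e_l}(u).
\]
We fix a small $L$ and then a small $\varrho<\theta L$. The functions $\Lambda u$ with $\|u\|\le1$ are equicontinuous. In the first integral we may therefore replace $g_l\,dz$ by a finite sum $\sum_i\pi_{li}\delta_{z_{li}}$, with $\pi_{li}>0$ and $\sum_i\pi_{li}=\int g_l$.

The truss $T_0$ consists of the bars $[z_{li},z_{li}+Le_l]$ with weights $\omega_l\pi_{li}$. For each $l$ with $\int g_l<1$ we add one more bar in $D$ near $x_l$, of direction $e_l$ and weight $\omega_l(1-\int g_l)$. Small translations of the bars make all their ends distinct. We set $M\gamma:=\sum_l\omega_l\sigma_l\sum_i\pi_{li}\gamma_{li}$, which ignores the additional bars. The second inequality in \eqref{discrete} follows from \eqref{contraction} and Jensen's inequality. The other two hold by construction.

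\textbf{Step 2. Tying the terminals to the fluid.} For a terminal $x$, let $\nu_x\in\M$ be the mean over $z\in B_1$ of the measure of the bar $[x,x+\varrho z]$ with weight $\varrho^2|z|^4$. Then $|\nu_x|\le\varrho^2$. The spatial marginal of $\nu_x$ has a density bounded by a multiple of $|\cdot-x|^{-2}$. For $w\in C^1$, Jensen's inequality and the orthogonal projection onto linear functions of $z$ give
\begin{equation}\label{star}
Q_{\nu_x}(w)\ge\fint_{B_1}\big((w(x+\varrho z)-w(x))\cdot z\big)^2dz\ge\frac15|\Lambda w(x)-w(x)|^2 .
\end{equation}
We set
\[
\nu:=\frac1{\varrho L}\sum_jm_j(\nu_{a_j}+\nu_{b_j}),\qquad B'w:=M\gamma(\Lambda w).
\]
The map $B'$ is continuous on $L^2(D)$. From \eqref{discrete}, \eqref{star} and $\varrho<\theta L$ we obtain
\begin{equation}\label{anchor}
|\nu|\le2\theta|\mu|,\qquad|B'w-M\gamma(w)|^2\le10\,\theta\,Q_\nu(w).
\end{equation}

By \eqref{star}, the squares of the values of $w$ at the terminals are bounded by a constant times $Q_\nu(w)+\|w\|^2_{L^2(D)}$. We apply Lemma \ref{l.levers} to $q(\gamma)=|M\gamma|^2$. It provides an embedded truss $T$ with $\dist(\mu_T,\mu)\le2\theta$ and
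\begin{equation}\label{response}
\big|q_T(w)-|M\gamma(w)|^2\big|\le\theta\big(Q_\nu(w)+\|w\|_{L^2(D)}^2\big)\qquad\text{for all }w\in C^1 .
\end{equation}
Let $\hat\mu:=\mu_T+\nu$. Its spatial marginal has compact support in $D$, and $\hat\mu\to\mu$ as $k\to\infty$. By \eqref{anchor} and the Cauchy--Schwarz inequality, followed by \eqref{response} and \eqref{jensen},
\begin{equation}\label{hat.lower}
\frac{|B'w|^2}{1+10\theta}\le|M\gamma(w)|^2+Q_\nu(w)\le(1+\theta)Q_{\hat\mu}(w)+\theta\|w\|^2_{L^2(D)} .
\end{equation}

Now let $v\in\V$. The spatial marginal of $\nu$ has a bounded density outside any neighbourhood of the terminals. The fields of Lemma \ref{l.free} thus satisfy $Q_\nu(w_l)\to Q_\nu(v)$. Taking $l$ large, we find $v_k\in\V$ with
\begin{equation}\label{hat.upper}
\|v_k-v\|\le\theta,\qquad Q_{\hat\mu}(v_k)\le q_T(v)+Q_\nu(v)+2\theta .
\end{equation}
As $k\to\infty$ we have $Q_\nu(v)\le|\nu|\,\|\nabla v\|_\infty^2\to0$. By \eqref{discrete}, \eqref{anchor} and \eqref{response}, the right-hand side of the second inequality in \eqref{hat.upper} then tends to $|Bv|^2$.

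\textbf{Step 3. Conclusion.} We mollify $\hat\mu$ in $x$ and set $\tilde\mu:=\hat\mu*\varphi_t$. For $u\in V$ we have $Q_{\tilde\mu}(u)\ge Q_{\hat\mu}(u*\varphi_t)$ and $\|u*\varphi_t-u\|_{L^2}\le t\|u\|$. For small $t$, \eqref{hat.lower} and \eqref{discrete} therefore give
\begin{equation}\label{final.lower}
Q_{\tilde\mu}(u)\ge|Bu|^2-C\theta\|u\|^2\qquad\text{for all }u\in V,
\end{equation}
where $C$ depends only on $B$ and $D$. We fix a sequence in $\V$ which is dense in $V$. Decreasing $t$, we also have $\dist(\tilde\mu,\hat\mu)\le\theta$, and $Q_{\tilde\mu}(v_k)\le Q_{\hat\mu}(v_k)+\theta$ for the first $k$ elements $v$ of this sequence.

Finally, we round the directions in $\tilde\mu$ to finitely many rational directions $p/|p|$. Each of them then carries a continuous density with compact support in $D$. We approximate it uniformly by a step function on small cubes with values in $m|p|\mathbb N_0$, where $m$ is small. Since the spatial density of $\tilde\mu$ is bounded, this yields a simple measure $\mu_k$ with
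\[
\dist(\mu_k,\tilde\mu)\le\theta,\qquad|Q_{\mu_k}(u)-Q_{\tilde\mu}(u)|\le\theta\|u\|^2\quad\text{for all }u\in V .
\]
Thus $\mu_k\to\mu$. As $B$ is weakly continuous, \eqref{final.lower} gives the liminf inequality for $F_\A+Q_{\mu_k}$. For $v$ in our dense sequence, $v_k\to v$ strongly and $\limsup Q_{\mu_k}(v_k)\le|Bv|^2$. The lemma follows from (F4).
\end{proof}

\section{Proof of Lemma \ref{l.bounds}}\label{s.bounds}

For $x\in\Phi^\eps$, let $\Pi_x$ be the operator of Lemma \ref{l.rigid}, rescaled to $B_\eps(x)$. The fields $\Pi_xu$ are supported in the disjoint balls $B_{(1+\delta/2)\eps}(x)$. Hence, by Poincar\'e's inequality, for any $Y\subset\Phi^\eps$ the field $\Pi_Yu:=\sum_{x\in Y}\Pi_xu$ satisfies
\begin{equation}\label{Pi}
\|\Pi_Yu\|^2+\eps^{-2}\|\Pi_Yu\|^2_{L^2}\le C\sum_{x\in Y}\int_{B_\eps(x)}|E(u)|^2 .
\end{equation}
Constants denoted by $C_v$ depend only on $v$, $D$, $\delta$ and the law of $\Phi$.

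\begin{proof}[Proof of Lemma \ref{l.bounds}]
\textbf{Step 1. Test functions for the separated balls.} Let $v\in\V$ and $\eta\in\{1,\frac12,\frac13,\dots\}$. Let $E^1,\dots,E^5$ be an orthonormal basis of the symmetric trace-free matrices, and let $\Theta^a$ be the potential given by Lemma \ref{l.potential} for $E^a$ and $\eta$. Let $\zeta_\eps$ be smooth functions with $|\nabla^n\zeta_\eps|\le C\eps^{-n}$ for $n\le2$ and $|\{\zeta_\eps\ne1\}|\to0$. We define
\[
v'_\eps:=v+\eps^2\curl\Big(\zeta_\eps\sum_a(E(v):E^a)\,\Theta^a(\cdot/\eps)\Big)\in\V .
\]
For fixed $\eta$, the gradients $\nabla v'_\eps$ are uniformly bounded, and $v_\eps'\to v$ uniformly. Moreover,
\[
E(v'_\eps)-\sum_a(E(v):E^a)\big(E^a+E(\curl\Theta^a)(\cdot/\eps)\big)\to0\qquad\text{in }L^2 .
\]
The ergodic theorem, Theorem \ref{t.DG} and Lemma \ref{l.potential} thus give
\begin{equation}\label{vprime}
\limsup\|v'_\eps\|^2\le F_\A(v)+C_v\eta,\qquad\limsup\sum_{x\in\Phi^\eps}\int_{B_\eps(x)}|E(v_\eps')|^2\le C_v\eta^2 .
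\end{equation}

\textbf{Step 2. Proof of (i).} Let $v\in\V$, and let $F_\A(\cdot,\cdot)$ be the bilinear form of $F_\A$. We define $v^*_\eps\in V(\Phi^\eps)$ by
\begin{equation}\label{vstar}
(v_\eps^*,w)=F_\A(v,w)\qquad\text{for all }w\in V(\Phi^\eps).
\end{equation}
By Theorem \ref{t.DG}, $v_\eps^*\wto v$, and hence $\|v^*_\eps\|^2\to F_\A(v)$. We take $\zeta_\eps=1$ in Step 1 and set $v''_\eps:=v_\eps'-\Pi_{\Phi^\eps}v_\eps'\in V(\Phi^\eps)$. By \eqref{Pi}, \eqref{vprime} and \eqref{vstar},
\[
\limsup\|v_\eps''-v_\eps'\|\le C_v\eta,\qquad\limsup\|v''_\eps-v^*_\eps\|^2=\limsup\|v''_\eps\|^2-F_\A(v)\le C_v\eta .
\]
Since $\nabla v'_\eps$ is uniformly bounded and $\eta$ is arbitrary, we infer that
\begin{equation}\label{equi}
\int_{Z^\eps}|\nabla v_\eps^*|^2\to0\qquad\text{whenever }|Z^\eps|\to0 .
\end{equation}

Let $u_\eps$ and $Z^\eps$ be as in (i). The field $\tilde u_\eps:=u_\eps-\Pi_{\Phi^\eps\setminus X^\eps}u_\eps$ belongs to $V(\Phi^\eps)$ and converges weakly to $u$. By \eqref{perturbation} it differs from $u_\eps$ on a set of vanishing measure, which we add to $Z^\eps$. By \eqref{vstar} and \eqref{equi},
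\[
\int_{D\setminus Z^\eps}|\nabla u_\eps|^2\ge2\int_{D\setminus Z^\eps}\nabla\tilde u_\eps:\nabla v^*_\eps-\|v_\eps^*\|^2\to2F_\A(u,v)-F_\A(v).
\]
Letting $v\to u$ proves (i).

\textbf{Step 3. Test functions for the clusters.} Let $X_b\subset X^\eps$ be the set of the centres within distance $3\eps$ of $X^\eps\setminus\Phi^\eps$, and let $X_g:=X^\eps\setminus X_b\subset\Phi^\eps$. Then $\eps^3\#X_b\to0$, and all close pairs lie in $X_b$. A ball centred in $X_g$ has distance at least $\delta\eps$ from every other ball. We set $D_b:=\bigcup_{x\in X_b}B_{(1+4c)\eps}(x)$. For $v\in\V$ and small $\eps$ we now construct $R_\eps v\in V(X_b)$ such that
\begin{equation}\label{R}
R_\eps v=v\ \text{ outside }D_b,\qquad\limsup\int_{D_b}|\nabla R_\eps v|^2\le Q_\mu(v).
\end{equation}

We rescale the balls to radius one, and replace $v$ with $v(\eps\,\cdot)/\eps$, keeping the notation. Then $|\nabla v|\le C_v$ and $|\nabla^2v|\le C_v\eps$. All indices refer to $X_b$. We write $B_i:=B_1(x_i)$ and $v_i:=v(x_i)$. Sums over $j$ run over the boundedly many $j\ne i$ with $h_{ij}<4c$. Let $\omega_{ij}$ be a translate of a fixed cut-off function, supported in $B_{1/3}(x_{ij})$ and equal to $1$ in $B_{1/4}(x_{ij})$. For fixed $i$ these functions have disjoint supports, because $|x_{ij}-x_{ik}|=\frac12|x_j-x_k|\ge1$.

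\emph{Potentials.} For a divergence-free field $w$ and a point $p$, the field
\[
\mathcal K_pw(y):=\int_0^1t\,w\big(p+t(y-p)\big)\times(y-p)\,dt
\]
has curl $w$. Hence $\mathcal K_{x_{ij}}(v-v_i)-\mathcal K_{x_i}(v-v_i)=\nabla\vartheta_{ij}$ for a function with $\vartheta_{ij}(x_i)=0$. We set
\[
\Psi_i:=\mathcal K_{x_i}(v-v_i)+\sum_j\nabla(\omega_{ij}\vartheta_{ij}).
\]
Then $\curl\Psi_i=v-v_i$ and $\|\Psi_i\|_{C^2(B_2(x_i))}\le C_v$. Moreover,
\begin{equation}\label{gauge}
\Psi_j(y)-\Psi_i(y)=\tfrac12(v_i-v_j)\times(y-x_{ij})\qquad\text{for }y\in B_{1/4}(x_{ij}).
\end{equation}

\emph{Cut-off functions.} Let $\chi_{ij}$ be the function $\chi_h$ of \eqref{chi.h} with $h=h_{ij}$, origin $x_{ij}$ and axis $e_{ij}$. It equals $1$ in $B_i$ and $0$ in $B_j$, and $\chi_{ij}+\chi_{ji}=1$. We fix $\chi\in C_c^\infty(B_{1+4c})$ with $\chi=1$ in $B_{1+2c}$, and set
\[
\chi_i:=\chi(\cdot-x_i)\Big(1-\sum_j\omega_{ij}\chi_{ji}\Big),\qquad Rv:=v-\sum_i\curl(\chi_i\Psi_i).
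\]
We shall use the identity
\begin{equation}\label{median}
|y-x_{ij}|^2=\tfrac12|y-x_i|^2+\tfrac12|y-x_j|^2-\tfrac14|x_i-x_j|^2 .
\end{equation}
For $y\in B_j\cap B_{1+4c}(x_i)$ it gives $|y-x_{ij}|^2\le4c+8c^2<\frac1{16}$. Therefore $\chi_i=1$ in $B_i$ and $\chi_i=0$ in all the other balls, and so $Rv=v_i$ in $B_i$. The field $Rv$ is Lipschitz and divergence-free. If $v$ vanishes in $B_2(x_i)$, then so does $\Psi_i$. Scaling back, we obtain for small $\eps$ a field $R_\eps v\in V(X_b)$ which equals $v$ outside $D_b$.

\emph{Energy.} For a close pair we call $B_c(x_{ij})$ its neck. By Lemma \ref{l.gap}(i), outside the necks the $\chi_i$ have bounded derivatives up to second order, and hence $|\nabla Rv|\le C_v$. By \eqref{median}, any third centre has distance at least $1.7$ from $x_{ij}$. In the neck of $\{i,j\}$ we thus have $\chi_i=\chi_{ij}$ and $\chi_j=1-\chi_{ij}$, while all the other cut-off functions vanish. With \eqref{gauge} this gives
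\[
Rv=v_j+\curl\Big(\tfrac12\chi_{ij}\,(v_i-v_j)\times(\cdot-x_{ij})\Big)\qquad\text{in }B_c(x_{ij}).
\]
Here $|v_i-v_j|\le C_v$ and $|(v_i-v_j)\cdot e_{ij}|\le(2+h_{ij})\big(|E_{e_{ij}}(v)(x_{ij})|+C_v\eps\big)$. By Lemma \ref{l.gap}(ii),
\[
\|\nabla Rv\|_{L^2(B_c(x_{ij}))}\le\Big(\frac{6\pi}{h_{ij}}\Big)^{1/2}\big(|E_{e_{ij}}(v)(x_{ij})|+C_v\eps\big)+C_v|\log h_{ij}|^{1/2}.
\]
We sum over the necks and return to the original scale:
\[
\|\nabla R_\eps v\|_{L^2(D_b)}\le Q_{\mu^\eps}(v)^{1/2}+C_v\Big(\eps^2|\mu^\eps|+\eps^3\#X_b+\eps^3\sum_{\text{close pairs}}|\log h_{ij}|\Big)^{1/2}.
\]
Since $|\log h|\le Ch^{-1/2}$, the last term in the bracket is at most $C(\eps^3\#X_b)^{1/2}|\mu^\eps|^{1/2}$. As $\mu^\eps\to\mu$, the bracket tends to zero, and \eqref{R} follows.

\textbf{Step 4. Proof of (ii).} In Step 1 we choose $\zeta_\eps$ equal to $0$ within distance $2\eps$ of $X_b$, and equal to $1$ at distance more than $4\eps$. We set
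\[
v_\eps:=v_\eps'-\Pi_{X_g}v_\eps'+(R_\eps v-v).
\]
Since $4c<\delta/2$, the field $\Pi_{X_g}v'_\eps$ vanishes in $D_b$. Hence $v_\eps=R_\eps v$ in $D_b$, and $v_\eps=v'_\eps-\Pi_{X_g}v'_\eps$ elsewhere. In particular, $v_\eps\in V(X^\eps)$. By \eqref{Pi}, \eqref{vprime} and \eqref{R},
\[
\limsup\|v_\eps\|^2\le F_\A(v)+Q_\mu(v)+C_v\eta .
\]
As $|D_b|\to0$, we have $v_\eps\to v$ in measure, and therefore $v_\eps\wto v$. It remains to choose $\eta$ small.
\end{proof}

\section{Proof of Lemma \ref{l.chains}}\label{s.chains}

\begin{proof}[Proof of Lemma \ref{l.chains}]
Let $\mu$ be as in \eqref{simple}. By Theorem \ref{t.DG} we may assume that $\mu\ne0$. The constants in this proof may depend on $\mu$ and $D$.

\textbf{Step 1. The chains.} For almost every choice of $a_k\in\R^3$, the sets $\Sigma_k:=a_k+\Z^3+\R e_k$ are pairwise disjoint. Each of them is a periodic family of parallel lines, with length $|p_k|$ per unit volume. The distances between all these lines are bounded from below. We fix $\lambda\in(|\mu|/\tau,1)$ and define $s$, $h$ and $\omega$ by
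\[
s^2:=\frac{|\mu|}{2m\lambda\,\eps N_\eps},\qquad h:=\frac{6\pi\lambda\,\eps^3N_\eps}{|\mu|},\qquad\omega:=\frac{6\pi\eps^3}h=2m\eps s^2 .
\]
By \eqref{regime},
\begin{equation}\label{scales}
\frac\eps s\to0,\qquad s^2|\log\eps|\to0,\qquad h\to0,\qquad h\ge h_\eps\ \text{ for small }\eps .
\end{equation}
We fill each segment of $s\Sigma_k\cap D_k$ with centres at spacing $\ell:=(2+h)\eps$. We then delete the points of $\Phi^\eps$ within distance $3\eps$ of these centres. By Riemann sums, the centres of the $k$-th family satisfy
\begin{equation}\label{equidistribution}
\omega\sum_i\delta_{x_i}\to m|p_k|\,\mathbf 1_{D_k}dx .
\end{equation}
Their total number is thus $(1+o(1))|\mu|/\omega=(\lambda+o(1))N_\eps$. By \eqref{scales} we have obtained a perturbation of type $(N_\eps,h_\eps)$. Its close pairs are the consecutive balls of a chain, so \eqref{equidistribution} yields $\mu^\eps\to\mu$.

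\textbf{Step 2. The chains follow the fluid.} Let $u_\eps\in V(X^\eps)$ and $u_\eps\wto u$. We consider the $k$-th family and write $e=e_k$. The velocity of the centre $x_i$ is $u_i:=\fint_{B_\eps(x_i)}u_\eps$. Fix $t\in(0,1)$. Differentiating the mean over a ball with respect to the radius, we find
\[
\omega\sum_i\Big|u_i-\fint_{B_t(x_i)}u_\eps\Big|\le C\int_DK|\nabla u_\eps|,\qquad K(y):=\omega\sum_i\frac{\mathbf 1_{|y-x_i|<t}}{(\eps+|y-x_i|)^2}.
\]
A chain whose line has distance $\rho$ from $y$ contributes at most $Cs^2/(\eps+\rho)$ to $K(y)$. We treat the nearest line separately and sum over the others with $\rho<t$. This gives
\[
K(y)\le\frac{Cs^2}{\eps+\dist(y,s\Sigma_k)}+Ct,\qquad\|K\|^2_{L^2(D)}\le C\big(s^2|\log\eps|+t^2\big).
\]
For fixed $t$, the functions $x\mapsto\fint_{B_t(x)}u_\eps$ converge uniformly. We use \eqref{scales} and \eqref{equidistribution}, and then let $t\to0$. This shows that
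\begin{equation}\label{follow}
\omega\sum_i\phi_\eps(x_i)\,u_i\to m|p_k|\int_{D_k}\phi\,u
\end{equation}
whenever $\phi_\eps$ converges uniformly to a continuous function $\phi$.

\textbf{Step 3. Conclusion.} We number each chain so that $x_{i+1}=x_i+\ell e$, and set $\gamma_i:=(u_{i+1}-u_i)\cdot e/\ell$. For $g\in C_c^\infty(D_k)$, summation by parts and \eqref{follow} give
\[
\omega\sum_ig(x_i)\gamma_i\to-m|p_k|\int(e\cdot\nabla g)\,u\cdot e=m|p_k|\int g\,E_e(u).
\]
We use $\gamma_i^2\ge2g(x_i)\gamma_i-g(x_i)^2$ and let $g$ tend to $E_e(u)$ in $L^2(D_k)$. Thus
\[
\liminf\omega\sum_i\gamma_i^2\ge m|p_k|\int_{D_k}E_e(u)^2 .
\]
Let $Z^\eps$ be the union, over all consecutive pairs of all the families, of the rescaled gaps $\mathcal G_h$ of Lemma \ref{l.gap}(iii). These sets are disjoint, and $|Z^\eps|\to0$. By that lemma, the integral of $|\nabla u_\eps|^2$ over one gap is at least
\[
(1-o(1))\frac{3\pi\eps}{2h}\ell^2\gamma_i^2\ge(1-o(1))\,\omega\gamma_i^2 .
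\]
Hence $\liminf\int_{Z^\eps}|\nabla u_\eps|^2\ge Q_\mu(u)$. Adding Lemma \ref{l.bounds}(i), we obtain
\[
\liminf\|u_\eps\|^2\ge F_\A(u)+Q_\mu(u).
\]
The form $F_\A+Q_\mu$ is continuous. By Lemma \ref{l.bounds}(ii) and (F4), it is the limit of $F^\eps$.
\end{proof}

\appendix

\section{Estimates for divergence-free fields near balls and lines}\label{a.standard}

We begin with the classical lubrication estimate, in the form that we need. We use cylindrical coordinates $(\rho,z)$ about an axis $e$ through the origin, and consider the unit balls $B_\pm$ centred at $\pm(1+h/2)e$, with $0<h<4c$. Let $P(t):=\frac12+\frac32t-2t^3$ for $|t|\le\frac12$, extended by $0$ to the left and by $1$ to the right. Then $P\in C^{1,1}(\R)$, $P(t)+P(-t)=1$ and $\int|P''|^2=12$. We set
\begin{equation}\label{chi.h}
\chi_h:=P(z/H),\qquad H:=h+\rho^2 .
\end{equation}
As $1-\sqrt{1-\rho^2}\ge\rho^2/2$, we have $\chi_h=1$ in $B_+$ and $\chi_h=0$ in $B_-$.

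\begin{lem}\label{l.gap}
\leavevmode
\begin{itemize}
\item[(i)] The derivatives of $\chi_h$ up to second order are bounded by a constant $C(c)$ in $B_1\setminus B_c$. If $h\ge c$, this holds in all of $B_1$.
\item[(ii)] For $W\in\R^3$, the field $w:=\curl(\frac12\chi_hW\times y)$ satisfies
\[
\|\nabla w\|_{L^2(B_c)}\le\Big(\frac{3\pi}{2h}\Big)^{1/2}|W\cdot e|+C|W|\,|\log h|^{1/2}.
\]
\item[(iii)] Let $H_*:=h+2-2\sqrt{1-\rho^2}$ and $\mathcal G_h:=\{\rho<h^{1/4},\ |z|<H_*/2\}$. Let $u\in H^1_{\rm loc}(\R^3;\R^3)$ be divergence-free and rigid in $B_\pm$, with velocities $u_\pm$ at the centres. Then, uniformly in $u$ as $h\to0$,
\[
\int_{\mathcal G_h}|\nabla u|^2\ge(1-o(1))\frac{3\pi}{2h}\big((u_+-u_-)\cdot e\big)^2 .
\]
\end{itemize}
\end{lem}

\begin{proof}
The function $\chi_h$ is locally constant outside the layer $\{|z|\le H/2\}$. Let $\nabla'$ be the gradient orthogonal to $e$. In the part of the layer inside $B_1$ we have $|y|\le CH^{1/2}$, and
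\[
|(\nabla')^a\partial_z^b\chi_h|\le CH^{-a/2-b}\qquad\text{for }a+b\le2 .
\]
This implies (i). For (ii) we write
\[
w=\chi_hW+\tfrac12(y\cdot\nabla\chi_h)W-\tfrac12(W\cdot\nabla\chi_h)\,y .
\]
All the terms in $\nabla w$ are bounded by $C|W|/H$, except for the contribution $-\frac12(W\cdot e)\rho P''(z/H)H^{-2}$ to $\partial_zw_\rho$. The integral of $H^{-2}$ over the layer inside $B_c$ is at most $C|\log h|$. The square of the exceptional term has integral at most
\[
6\pi(W\cdot e)^2\int_0^\infty\frac{\rho^3\,d\rho}{(h+\rho^2)^3}=\frac{3\pi}{2h}(W\cdot e)^2 .
\]

For (iii), let $U:=(u_+-u_-)\cdot e$. Averaging over the rotations about the axis preserves $U$ and does not increase the energy in $\mathcal G_h$. We may thus assume that $u$ is axisymmetric, and then $u_\rho=0$ in $B_\pm$. The divergence theorem in the cylinder of radius $\rho$ between $z=-1$ and $z=1$ gives $\int_{-H_*/2}^{H_*/2}u_\rho\,dz=-\rho U/2$. A function in $H^1_0(0,H_*)$ with integral $I$ has Dirichlet energy at least $12I^2/H_*^3$. Hence
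\[
\int_{\mathcal G_h}|\nabla u|^2\ge6\pi U^2\int_0^{h^{1/4}}\frac{\rho^3\,d\rho}{H_*^3}.
\]
The claim follows, since $H_*\le(1+h^{1/2})(h+\rho^2)$ in this range.
\end{proof}

\begin{lem}\label{l.rigid}
For every divergence-free $u\in H^1(B_1;\R^3)$ there is a divergence-free $\Pi u\in H^1_0(B_{1+\delta/2};\R^3)$ such that $E(\Pi u)=E(u)$ in $B_1$ and $\|\nabla\Pi u\|_{L^2}\le C(\delta)\|E(u)\|_{L^2(B_1)}$.
\end{lem}

\begin{proof}
By Korn's inequality we can subtract a rigid motion so that $\|u\|_{H^1(B_1)}\le C\|E(u)\|_{L^2(B_1)}$. We extend the result to a field in $H^1_0(B_{1+\delta/2})$. Its divergence has mean zero in the annulus, where we remove it with Bogovskii's operator \cite[Theorem III.3.1]{Ga}.
\end{proof}

\begin{lem}\label{l.lines}
Let $B$ be an open ball and $\Sigma$ a finite union of lines. Every divergence-free field in $C_c^\infty(B;\R^3)$ is a limit in $H^1$ of divergence-free fields in $C_c^\infty(B\setminus\Sigma;\R^3)$.
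\end{lem}

\begin{proof}
Let $f\in H^{-1}(B;\R^3)$ vanish on the latter fields. By de Rham's theorem, $f=\nabla p$ in $B\setminus\Sigma$ for some distribution $p$. The complement of a line is a union of four open half-spaces, so $B\setminus\Sigma$ is a finite union of bounded open convex sets. On each of them $\nabla p\in H^{-1}$ implies $p\in L^2$; see \cite[Chapter I, Propositions 1.1 and 1.2]{Te} for both facts. Thus $p\in L^2(B)$, and $f-\nabla p\in H^{-1}(B)$ is supported in $\Sigma$. As lines have zero capacity, $f=\nabla p$ in $B$. So $f$ vanishes on all the divergence-free test fields in $B$, and we conclude by the Hahn--Banach theorem.
\end{proof}

\section{Some results on uniformly separated suspensions}\label{a.background}

The following theorem is proved in \cite{DG1}; see also \cite[Theorems 1 and 3]{Du}.

\begin{thm}\label{t.DG}
Let $\Phi$ be as in Section \ref{s.setting}. For every symmetric trace-free matrix $E$ there is a random divergence-free field $\psi_E$ such that $\nabla\psi_E$ is stationary, has mean zero and finite second moment, and $E+E(\psi_E)=0$ in $B_1(z)$ for all $z\in\Phi$. It depends linearly on $E$. If $\A$ is the symmetric map defined by
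\[
E:\A E=\big\langle|E+E(\psi_E)|^2\big\rangle,
\]
then almost surely the forms $F^\eps$ associated with $X^\eps=\Phi^\eps$ converge to $F_\A$.
\end{thm}

In these references a force $f\in L^2$ acts on the fluid only, and the limit force is $f$ times the volume fraction of the fluid. This is equivalent to our formulation. Indeed, these forces converge strongly in $H^{-1}$, and it suffices to consider a countable dense set of $f$.

\begin{lem}\label{l.potential}
For every $E$ and $\eta>0$ there is a smooth stationary field $\Theta$, with deterministic bounds on $\Theta$ and on each of its derivatives, such that $\langle|\nabla\curl\Theta-\nabla\psi_E|^2\rangle\le\eta^2$.
\end{lem}

\begin{proof}
For $\kappa>0$, the field $\Theta_\kappa:=(\kappa-\Delta)^{-1}\curl\psi_E$ is stationary with finite second moment. Since $\psi_E$ is divergence-free,
\[
\nabla\curl\Theta_\kappa=\nabla\psi_E-\kappa(\kappa-\Delta)^{-1}\nabla\psi_E .
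\]
By the mean ergodic theorem, the last term tends to $\langle\nabla\psi_E\rangle=0$ in mean square as $\kappa\to0$. We take $\Theta:=(\Theta_\kappa\mathbf 1_{|\Theta_\kappa|\le n})*\varphi_t$, choosing first $\kappa$ small, then $t$ small, and then $n$ large.
\end{proof}

The event of full probability used in this paper is the one on which the convergence in Theorem \ref{t.DG} holds, and the ergodic theorem holds for the countably many stationary fields that occur in Step 1 of Section \ref{s.bounds}. It does not depend on the perturbation.

\end{document}
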